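\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\Pow}{\mathsf{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ed}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\supp}{supp}

\title{Finite relational covers of Ehresmann semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which finite Ehresmann semigroups are covered by an Ehresmann semigroup of binary relations on a finite set. The criterion consists of two equations and can be tested in polynomial time. It describes the pseudovariety generated by the finite monoids of binary relations with domain and range, which turns out to be proper and to have no basis in finitely many variables. The obstruction disappears when relations carry weights. We prove a Wagner--Preston theorem which embeds every Ehresmann semigroup with finitely many projections into a matrix monoid over a positive semiring, and we show that every finite Ehresmann semigroup is covered by matrices over a fixed three-element semiring. We also characterize the Ehresmann semigroups covered by partial maps of a finite set.
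\end{abstract}

\maketitle

\section{Introduction}

Ehresmann semigroups, introduced by Lawson \cite{Law91}, retain the domain and range idempotents of an inverse semigroup, in the form of two unary operations $a\mapsto a^+$ and $a\mapsto a^*$, and dispense with inverses. They form a variety whose free objects were described by Kambites \cite{Kam11}. The guiding example is the monoid $\B(X)$ of binary relations on a set $X$. Further examples are the monoid $\PT(X)$ of partial maps, the monoid $\Pow(C)$ of subsets of a small category $C$ \cite{Law21}, and the partition monoids \cite{EG21}.

Two classical theorems relate an arbitrary inverse semigroup to concrete ones. The Wagner--Preston theorem embeds it into a monoid of partial bijections, and McAlister's theorem \cite{McA74} provides it with an $E$-unitary cover. Both preserve finiteness. For Ehresmann semigroups the first theorem breaks down if the target is $\B(X)$ or $\Pow(C)$. Subalgebras of these monoids carry a compatible order, a feature axiomatized by Stokes \cite{Sto21} which not all Ehresmann semigroups share. Hirsch and Mikul\'as \cite{HM11} proved that the class of algebras embeddable in some $\B(X)$ is not even finitely axiomatizable. Positive results are known under determinism assumptions. Lawson \cite{Law21} embeds every restriction semigroup into some $\Pow(C)$, and Margolis and Stein \cite{MS21} embed the regular members of a pseudovariety of one-sided restriction semigroups into the monoids $\PT(X)$.

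The second theorem has been extended to Ehresmann monoids by Branco, Gomes and Gould \cite{BGG15} and to Ehresmann semigroups by Kudryavtseva and Laan \cite{KL22}. The proper cover of \cite{KL22} consists of the paths in a labelled directed graph, and it is infinite even if the covered semigroup is finite.

This paper supplies finite counterparts of the two theorems. The cover by paths can be realized by binary relations on an infinite set, so that every Ehresmann semigroup $S$ has a relational cover. We ask when a finite $S$ has a relational cover on a finite set, and we obtain the following answer. Consider the triples $(a,b,c)$ in which $c$ is a product of elements of $S$, the element $b$ arises by inserting projections into this product, and $a$ arises by inserting further projections. The required cover exists if and only if
\[
abc=ac\quad\text{and}\quad cba=ca
\]
for all such triples with $a$ and $c$ idempotent. This condition can fail. However, if the Boolean semiring is replaced by a suitable semiring with three elements, then every finite Ehresmann semigroup has a finite cover by matrices.

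The closest precedent for the criterion is the theorem of Straubing and Th\'erien \cite{ST88} that every finite $\mathcal J$-trivial monoid is a quotient of a finite ordered monoid whose identity is the greatest element. Our proof bounds the number of times the value of a product can change while its projections increase. Counting such changes is a standard way to handle Boolean combinations of regular languages, see Stern \cite{Ste85} and Place and Zeitoun \cite{PZ17}, from whom we borrow the term `chain'. The letterwise order on words that we use is the one studied by Kuperberg \cite{Kup22}. The matrix representations rely on the orthogonal idempotents of a semilattice algebra \cite{Sol67}, which were applied to inverse semigroups by Steinberg \cite{St06} and to Ehresmann semigroups by Stein \cite{S17}.

The paper is organized as follows. Section~\ref{s:prelim} fixes the terminology. In Section~\ref{s:graphs} we produce covers from lifts of the graph used in \cite{KL22}. Section~\ref{s:covers} contains the characterization of the Ehresmann semigroups with a finite relational cover (Theorem~\ref{th:main}). In Section~\ref{s:pv} we show that they form a pseudovariety with a polynomial time membership test (Corollary~\ref{cor:pv}) and with no basis in finitely many variables (Theorem~\ref{th:nfb}). In Section~\ref{s:matrices} we embed every Ehresmann semigroup with finitely many projections into a matrix monoid over a positive semiring (Theorem~\ref{th:WP}). We then solve the covering problem over every finite positive semiring (Theorem~\ref{th:semirings}) and show that the finiteness assumption in the embedding theorem cannot be dropped (Proposition~\ref{prop:swindle}). In Section~\ref{s:special} we prove that the pseudovariety of Margolis and Stein is generated by the finite monoids $\PT(X)$ (Theorem~\ref{th:PT}). We end with two questions.

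\section{Preliminaries}\label{s:prelim}

\subsection{Ehresmann semigroups and their covers}

\begin{definition}[Ehresmann semigroups]
An \emph{Ehresmann semigroup} is a semigroup with two unary operations satisfying
\begin{gather*}
x^+x=x,\quad (x^+y^+)^+=x^+y^+=y^+x^+,\quad (xy)^+=(xy^+)^+,\quad (x^+)^*=x^+,\\
xx^*=x,\quad (x^*y^*)^*=x^*y^*=y^*x^*,\quad (xy)^*=(x^*y)^*,\quad (x^*)^+=x^*.
\end{gather*}
It is \emph{left restriction} if, in addition, $xy^+=(xy)^+x$.
\end{definition}

The elements $s^+$ of an Ehresmann semigroup $S$ are its \emph{projections}. They form a semilattice $P(S)$, ordered by $e\leq f$ if $e=ef$. For $s\in S$ and $e,f\in P(S)$ we use without comment the rules
\[
(es)^+=es^+,\qquad e\leq f\ \Rightarrow\ (se)^+\leq (sf)^+,
\]
and their duals.

Morphisms and subalgebras are taken in the signature $(\cdot,{}^+,{}^*)$. We call $U$ a \emph{cover} of $S$ if there is a surjective morphism $U\to S$ which is injective on $P(U)$. If $U$ is a subalgebra of $M$, we say that $S$ has a cover \emph{in} $M$. We say that $S$ \emph{divides} $M$ if $S$ is a morphic image of a subalgebra of $M$. A \emph{pseudovariety} is a class of finite algebras closed under division and finite direct products. The idempotent power of an element $x$ of a finite semigroup is denoted by $x^\omega$.

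We call $S$ \emph{orderable} if it has a partial order $\preceq$ which is compatible with the multiplication and extends the order of $P(S)$. The ordered Ehresmann semigroups of \cite{Sto21} are orderable, and so is every subalgebra of an orderable Ehresmann semigroup.

\subsection{Monoids of relations and of matrices}
Relations and linear maps are composed from left to right. In $\B(X)$ the projections $\tau^+$ and $\tau^*$ are the identity relations on the domain and on the range of $\tau$. The partial maps form a left restriction subalgebra $\PT(X)$. If $C$ is a small category, its sets of arrows form an Ehresmann monoid $\Pow(C)$ under the product of sets, where $A^+$ and $A^*$ consist of the identities at the sources and at the targets of the arrows in $A$. Inclusion makes $\Pow(C)$ orderable. Viewing $X\times X$ as a category, we have $\B(X)=\Pow(X\times X)$.

All semirings have a zero and an identity. A semiring is \emph{positive} if its non-zero elements form a non-empty set closed under addition and multiplication. One example is the Boolean semiring $\mathbb B$. Another is the semiring $R_\bot=R\cup\{\bot\}$ obtained from a ring $R$ by adjoining a new zero $\bot$, so that $r+\bot=r$ and $r\bot=\bot r=\bot$. The zero of $R$ is a non-zero element of $R_\bot$.

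Let $K$ be a positive semiring and $X$ a finite set. For a matrix $A\in M_X(K)$ let $\supp A\in\B(X)$ be the set of positions of its non-zero entries. Positivity gives $\supp(AB)=\supp A\,\supp B$. Let $A^+$ and $A^*$ be the diagonal matrices which have $1$ in the non-zero rows, respectively columns, of $A$ and zero elsewhere. Then $M_X(K)$ is an Ehresmann monoid and $\supp$ is a morphism. We identify $\B(X)$ with $M_X(\mathbb B)$, and in this case we allow $X$ to be infinite.

\section{From labelled directed graphs to covers}\label{s:graphs}

From now on $S$ is an Ehresmann semigroup and, unless stated otherwise, $E=P(S)$.

\subsection{The graph of projections}
Let $\Gamma$ be the labelled directed graph with vertex set $E$ which has an edge $e\ed{s}f$, for $s\in S$, whenever $(esf)^+=e$ and $(esf)^*=f$. Equivalently,
\[
e\ed{s}f\quad\Longleftrightarrow\quad e\leq (sf)^+\ \text{ and }\ f\leq (es)^*.
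\]
These are the edges used in the proof of \cite[Theorem 4.1]{KL22}. Put $\rho_s=\{(e,f)\colon e\ed{s}f\}$. Part (2) of the next lemma is a relational form of the Munn type representation of \cite{GG01}.

\begin{lemma}\label{lem:graph}
Let $s\in S$ and $e,g\in E$.
\begin{enumerate}
\item There is $f\leq g$ with $e\ed{s}f$ if and only if $e\leq(sg)^+$. Dually, there is $f\leq g$ with $f\ed{s}e$ if and only if $e\leq (gs)^*$.
\item The map $s\mapsto\rho_s$ is a morphism $S\to\B(E)$, and $\rho_g=\{(e,e)\colon e\leq g\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $e\ed{s}f$ and $f\leq g$, then $e\leq(sf)^+\leq(sg)^+$. Conversely, let $e\leq(sg)^+$ and put $f=(es)^*g$. Then $esf=esg$, so $(esf)^+=e$ and $(esf)^*=f$.

(2) If $e\ed{s}g\ed{t}f$, then $e\leq(sg)^+\leq(s(tf)^+)^+=(stf)^+$ and dually $f\leq(est)^*$. Hence $e\ed{st}f$. Conversely, let $e\ed{st}f$ and put $g=(es)^*(tf)^+$. Then $(esg)^+=(estf)^+=e$ and $g\leq(es)^*$, so $e\ed{s}g$. Dually $g\ed{t}f$. The formula for $\rho_g$ follows from the definition. Every edge $e\ed{s}f$ has $f\leq s^*$, so (1) with $g=s^*$ shows that the domain of $\rho_s$ is $\{e\colon e\leq s^+\}$. Ranges are treated dually.
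\end{proof}

\subsection{Words and paths}

\begin{definition}[Words and paths]
A \emph{word} is a sequence $w=(e_0,s_1,e_1,\dots,s_m,e_m)$, where $m\geq0$, $e_i\in E$ and $s_i\in S$. Its \emph{value} is $\overline w=e_0s_1e_1\cdots s_me_m$. It is a \emph{path} if $e_{i-1}\ed{s_i}e_i$ for $1\leq i\leq m$. We write $v\leq w$ if $v=(f_0,s_1,f_1,\dots,s_m,f_m)$ with $f_i\leq e_i$ for all $i$.
\end{definition}

Words are multiplied by concatenating them and multiplying the two projections that meet. The next lemma adds a maximality property to the matching factorizations of \cite[Lemma 3.3]{KL22}.

\begin{lemma}\label{lem:path}
Among the paths below a word $w$ there is a greatest one, $w^\circ$. It leads from $\overline w^{\,+}$ to $\overline w^{\,*}$ and has value $\overline w$.
\end{lemma}

\begin{proof}
Let $w=(e_0,s_1,\dots,s_m,e_m)$. Put
\[
u_i=e_0s_1\cdots s_ie_i,\qquad v_i=e_is_{i+1}\cdots s_me_m,\qquad f_i=u_i^*v_i^+,
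\]
and $w^\circ=(f_0,s_1,\dots,s_m,f_m)$. Then $w^\circ\leq w$, $f_0=\overline w^{\,+}$ and $f_m=\overline w^{\,*}$. Since $v_{i-1}^+=e_{i-1}(s_iv_i^+)^+$, we have
\begin{equation}\label{eq:step}
(u_{i-1}v_{i-1}^+)s_if_i=u_{i-1}(s_iv_i^+)^+s_iv_i^+u_i^*=u_{i-1}s_iv_i^+u_i^*=u_iv_i^+u_i^*=u_iv_i^+.
\end{equation}
As $f_0=u_0v_0^+$, induction shows that the value of $w^\circ$ is $u_mv_m^+=\overline w$. Applying $^*$ to \eqref{eq:step} gives $(f_{i-1}s_if_i)^*=f_i$. Dually $(f_{i-1}s_if_i)^+=f_{i-1}$, so $w^\circ$ is a path.

Let $(g_0,s_1,\dots,s_m,g_m)\leq w$ be a path. Then $g_m\leq v_m^+$, and $g_i\leq v_i^+$ implies $g_{i-1}\leq e_{i-1}(s_ig_i)^+\leq v_{i-1}^+$. Thus $g_i\leq v_i^+$ for all $i$. Dually $g_i\leq u_i^*$, whence $g_i\leq f_i$.
\end{proof}

\subsection{Lifts}

\begin{definition}[Lifts]
A \emph{lift} of $\Gamma$ to $M_X(K)$ consists of a surjection $\pi\colon X\to E$ and matrices $R_s\in M_X(K)$, $s\in S$, such that:
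\begin{itemize}
\item[(L1)] if $(x,y)\in\supp R_s$, then $\pi(x)\ed{s}\pi(y)$;
\item[(L2)] if $e\ed{s}f$, then every $x\in\pi^{-1}(e)$ is related by $\supp R_s$ to some $y\in\pi^{-1}(f)$, and for every $y\in\pi^{-1}(f)$ some $x\in\pi^{-1}(e)$ is related to $y$.
\end{itemize}
\end{definition}

For $e\in E$ let $D_e$ be the projection of $M_X(K)$ determined by the set $\{x\colon\pi(x)\leq e\}$. For a word $w=(e_0,s_1,\dots,s_m,e_m)$ put $R_w=D_{e_0}R_{s_1}D_{e_1}\cdots R_{s_m}D_{e_m}$.

\begin{lemma}\label{lem:lift}
For any lift, the matrices $R_w$ form a subalgebra $U$ of $M_X(K)$, with $R_w^+=D_{\overline w^+}$ and $R_w^*=D_{\overline w^*}$. If $R_v=R_w$ always implies $\overline v=\overline w$, then $U$ is a cover of $S$.
\end{lemma}

\begin{proof}
Since $D_eD_f=D_{ef}$, we have $R_vR_w=R_{vw}$. By (L1), (L2) and Lemma~\ref{lem:graph}(1), $(R_sD_g)^+=D_{(sg)^+}$. The equality $R_w^+=D_{\overline w^+}$ is clear for $m=0$. If $w=(e_0,s_1,v)$ and it holds for $v$, then
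\[
R_w^+=D_{e_0}(R_{s_1}R_v^+)^+=D_{e_0}D_{(s_1\overline v^+)^+}=D_{\overline w^+}.
\]
The operation $^*$ is dual. So $U$ is a subalgebra with $P(U)=\{D_e\colon e\in E\}$. Under the stated assumption $R_w\mapsto\overline w$ is a well-defined morphism. It sends $D_e$ to $e$, and it is surjective because $s$ is the value of $(s^+,s,s^*)$.
\end{proof}

For relations, condition (L2) can always be achieved by adding points.

\begin{lemma}\label{lem:complete}
Let $\pi\colon Q\to E$ be a map, let $R^0_s\in\B(Q)$, $s\in S$, satisfy {\rm (L1)}, and define $R^0_w$ as above. If $R^0_v=R^0_w$ always implies $\overline v=\overline w$, then $S$ has a cover in $\B(X)$, where $|X|=|Q|+2|E|$.
\end{lemma}

\begin{proof}
Let $X$ be the disjoint union of $Q$ and two copies $E'$ and $E''$ of $E$, and extend $\pi$ in the obvious way. Let $R_s$ consist of $R^0_s$ and all pairs $(x,y)$ with $\pi(x)\ed{s}\pi(y)$ such that $x\in E'$ or $y\in E''$. This is a lift. A sequence of steps which starts in $Q$ and leaves it enters $E''$ and stays there. Hence $R_w\cap(Q\times Q)=R^0_w$, and Lemma~\ref{lem:lift} applies.
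\end{proof}

\begin{proposition}\label{prop:infinite}
Every Ehresmann semigroup has a cover in $\B(X)$ for some set $X$.
\end{proposition}

\begin{proof}
Let $Q$ be the set of all paths, let $\pi$ send a path to its last vertex, and let $R^0_s$ relate each path to its extensions by one edge labelled by $s$. The paths to which $R^0_w$ relates some path of length zero are exactly the paths below $w$. So $R^0_w$ determines $w^\circ$, and hence $\overline w$.
\end{proof}

The elements of this cover correspond to paths, as do those of the proper cover in \cite{KL22}. In particular the monoids $\B(X)$ generate the variety of Ehresmann semigroups; compare \cite{JM19}, where their identities are axiomatized.

\section{Covers by relations on a finite set}\label{s:covers}

\subsection{Chains}

\begin{definition}[Chains]
A \emph{chain} of length $n$ in $S$ is an element of the subsemigroup of $S^n$ generated by the constant tuples $(s,\dots,s)$, $s\in S$, and the tuples of projections $(e_1,\dots,e_n)$ with $e_1\leq\dots\leq e_n$. A \emph{change} in a chain $(s_1,\dots,s_n)$ is an index $i$ with $s_i\neq s_{i+1}$.
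\end{definition}

For example, $(xefy,xey,xy)$ is a chain for $x,y\in S$ and $e,f\in E$, since $(x^*ef,x^*e,x^*)$ is increasing. The values of words $w_1\leq\dots\leq w_n$ form a chain. Deleting or repeating entries of a chain yields a chain, as this is true of the generators.

Morphisms send chains to chains. If $U\to S$ is a surjective morphism, then every chain of $S$ is the image of a chain of $U$. Indeed, given $e_1\leq\dots\leq e_n$ in $E$, choose $f_i\in P(U)$ mapping to $e_i$. The products $f_if_{i+1}\cdots f_n$ increase with $i$ and also map to $e_i$.

\begin{definition}[Steady Ehresmann semigroups]
A finite Ehresmann semigroup is \emph{steady} if
\[
abc=ac\quad\text{and}\quad cba=ca
\]
for every chain $(a,b,c)$ in which $a$ and $c$ are idempotents.
\end{definition}

Suppose that such a chain has $abc\neq ac$. In the product $a^n$, raise the factors from $a$ through $b$ to $c$, one factor at a time, starting from the right. This gives the chain
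\[
(a^n,\ a^{n-1}b,\ a^{n-1}c,\ a^{n-2}bc,\ a^{n-2}c^2,\ \dots,\ ac^{n-1}),
\]
which keeps alternating between $abc$ and $ac$. The next proposition shows that this construction and its mirror image account for all unbounded alternation.

\begin{proposition}\label{prop:ramsey}
If $S$ is finite and steady, then the number of changes in the chains of $S$ is bounded.
\end{proposition}

\begin{proof}
By Ramsey's theorem there is $r$ such that any colouring of the three-element subsets of an $r$-element set with $|S|^2$ colours is constant on the three-element subsets of some five-element set. Suppose that a chain has at least $|E|r^2$ changes. Write it as a product of generators $c_1,\dots,c_m$. We regard these as the columns of an array with entries $c_j(t)$, so that the $t$-th entry of the chain is the product of row $t$.

Between each two consecutive rows $t-1$ and $t$ insert the rows
\[
(c_1(t),\dots,c_j(t),c_{j+1}(t-1),\dots,c_m(t-1)),\qquad 1\leq j<m.
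\]
The columns remain generators and the number of changes does not decrease. We may therefore assume that consecutive rows differ in at most one column.

Call $t$ \emph{effective} if rows $t-1$ and $t$ have different products, and let $j(t)$ be the column in which they then differ. A column changes fewer than $|E|$ times, so $j(t)$ takes at least $r^2$ values. By the Erd\H{o}s--Szekeres theorem there are effective $t_1<\dots<t_r$ for which the sequence $j_\alpha=j(t_\alpha)$ is strictly monotone. Steadiness is left-right symmetric, so we may assume that $j_1<\dots<j_r$.

For $\alpha<\beta$ put
\[
B_{\alpha\beta}(t)=c_{j_\alpha+1}(t)\,c_{j_\alpha+2}(t)\cdots c_{j_\beta}(t),
\]
and colour each triple $\alpha<\beta<\gamma$ by the pair $(B_{\beta\gamma}(t_\alpha),B_{\alpha\beta}(t_\gamma))$. After passing to a subsequence and renumbering, all triples from $\{1,\dots,5\}$ have the same colour $(a,c)$. The elements $a$ and $c$ are idempotents, because
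\[
a=B_{24}(t_1)=B_{23}(t_1)B_{34}(t_1)=a^2,\qquad c=B_{24}(t_5)=B_{23}(t_5)B_{34}(t_5)=c^2.
\]

Let $t\in\{t_3-1,t_3\}$. These two rows differ only in column $j_3$, which belongs to the block $B_{24}$. Hence $B_{12}(t)=B_{12}(t_3)=c$ and $B_{45}(t)=B_{45}(t_3)=a$. The product of row $t$ is thus
\[
u\,c\,B_{24}(t)\,a\,v,
\]
where the possibly empty products $u$ and $v$ are the same for both rows. Since $t_1\leq t\leq t_5$, the triple
\[
(B_{24}(t_1),B_{24}(t),B_{24}(t_5))=(a,B_{24}(t),c)
\]
is a chain. Steadiness gives $cB_{24}(t)a=ca$. So both rows have product $ucav$, although $t_3$ is effective. This is a contradiction.
\end{proof}

\subsection{The construction of the cover}
We now replace the infinite set of paths in Proposition~\ref{prop:infinite} by a finite set, whose points record the values of boundedly many words.

\begin{proposition}\label{prop:cover}
Let $S$ be finite and suppose that every chain has at most $N$ changes. Then $S$ has a cover in $\B(X)$, where $|X|=|E|(|S|^{N+1}+2)$.
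\end{proposition}

\begin{proof}
Put $k=N+1$ and $Q=E\times S^k$, and let $\pi\colon Q\to E$ be the first coordinate. Let $R^0_s$ consist of the pairs
\[
\bigl((e;q_1,\dots,q_k),\ (f;q_1sf_1,\dots,q_ksf_k)\bigr),\quad\text{where } e\ed{s}f\text{ and } f_1\leq\dots\leq f_k\leq f \text{ in } E.
\]
Condition (L1) holds. Call a point $(e;e_1,\dots,e_k)$ \emph{initial} if $e_1\leq\dots\leq e_k\leq e$ are projections. For a word $w$, let $A(w)$ be the set of all $(q_1,\dots,q_k)$ such that $R_w^0$ relates some initial point to some point $(f;q_1,\dots,q_k)$. The set $A(w)$ depends only on $R^0_w$.

Consider a sequence of points which starts at an initial point and witnesses a pair in $R^0_w$. Its first coordinates form a path $p\leq w$. The projections chosen at the start and at the successive steps form words $w_1\leq\dots\leq w_k\leq p$, and the last point records their values. Conversely, any such $p$ and $w_1,\dots,w_k$ give a witnessing sequence. By Lemma~\ref{lem:path},
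\[
A(w)=\{(\overline{w_1},\dots,\overline{w_k})\colon w_1\leq\dots\leq w_k\leq w^\circ\}.
\]
In particular $A(w)$ is a non-empty set of chains.

Take any member $(\overline{w_1},\dots,\overline{w_k})$ of $A(w)$ with the largest number of changes. We claim that $\overline{w_k}=\overline w$. If not, the values of $w_1,\dots,w_k,w^\circ$ form a chain with one more change. This chain has $N+1$ pairs of consecutive entries and at most $N$ changes, so two consecutive entries are equal. Deleting one of the two corresponding words gives a member of $A(w)$ which still has the additional change, contrary to maximality.

Thus $R^0_w$ determines $\overline w$, and Lemma~\ref{lem:complete} completes the proof.
\end{proof}

\subsection{The covering theorem}

\begin{theorem}\label{th:main}
For a finite Ehresmann semigroup $S$ the following are equivalent:
\begin{enumerate}
\item $S$ has a cover in $\B(X)$ for some finite set $X$;
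\item $S$ divides $\B(X)$ for some finite set $X$;
\item $S$ divides $\Pow(C)$ for some finite category $C$;
\item $S$ is a morphic image of a finite orderable Ehresmann semigroup;
\item $S$ is steady;
\item the number of changes in the chains of $S$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ are clear, and $(5)\Rightarrow(6)\Rightarrow(1)$ are Propositions~\ref{prop:ramsey} and~\ref{prop:cover}.

Assume (4), with $U\to S$ surjective and $U$ finite and orderable. Let $(x,y,z)$ be a chain in $U$. The generating chains increase with respect to $\preceq$, so $x\preceq y\preceq z$. Choose $n\geq2$ such that $x^n$ and $z^n$ are idempotents. Then
\[
x^{n+1}z^n\preceq x^nyz^n\preceq x^nz^{n+1}=x^{n+1}x^{n-1}z^{n+1}\preceq x^{n+1}z^{2n}=x^{n+1}z^n.
\]
This and the symmetric calculation give
\begin{equation}\label{eq:pseudo}
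x^\omega yz^\omega=x^{\omega}xz^\omega,\qquad z^\omega yx^\omega=z^\omega xx^{\omega}.
\end{equation}
Every chain $(a,b,c)$ of $S$ is the image of such a chain. If $a$ and $c$ are idempotents, then \eqref{eq:pseudo} maps to $abc=ac$ and $cba=ca$. Hence (5) holds.
\end{proof}

\begin{remark}
The theorem applies in particular to every finite ordered Ehresmann semigroup in the sense of \cite{Sto21}. So the order which obstructs embeddings into $\B(X)$ is, up to morphic images, the only restriction on finite Ehresmann semigroups of relations.
\end{remark}

\section{The pseudovariety of steady Ehresmann semigroups}\label{s:pv}

\subsection{Membership}
Let $\mathbf{Rel}$ be the pseudovariety generated by the monoids $\B(X)$ with $X$ finite. Since $\B(X)\times\B(Y)$ embeds into $\B(X\sqcup Y)$, it consists of their divisors.

\begin{corollary}\label{cor:pv}
The pseudovariety $\mathbf{Rel}$ consists of the steady Ehresmann semigroups, and membership in it is decidable in polynomial time. Among finite Ehresmann semigroups it is defined by the pseudoidentities \eqref{eq:pseudo}, where $(x,y,z)$ runs through the chains of the free Ehresmann semigroup of countable rank.
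\end{corollary}

\begin{proof}
The chains of length three form a subsemigroup of $S^3$ with explicit generators, so they can be listed and tested in polynomial time. The pseudoidentities hold in finite orderable Ehresmann semigroups, and hence in $\mathbf{Rel}$. They imply steadiness because every chain of a finite Ehresmann semigroup is the image of a chain of the free one.
\end{proof}

\subsection{A source of examples}
Let $E$ be a semilattice, $T$ a monoid and $p\colon E\to T$ an arbitrary map. On the disjoint union $S(E,T,p)=E\cup(E\times T\times E)$ extend the multiplication of $E$ by
\begin{gather*}
g(e,t,f)=(ge,t,f),\qquad (e,t,f)g=(e,t,fg),\\
(e,t,f)(e',t',f')=(e,\,t\,p(fe')\,t',\,f').
\end{gather*}
Put $g^+=g^*=g$ for $g\in E$, $(e,t,f)^+=e$ and $(e,t,f)^*=f$. In any bracketing of a product, the projections standing between two consecutive triples are multiplied into the argument of $p$. So the multiplication is associative. The remaining axioms are immediate, and $S(E,T,p)$ is an Ehresmann semigroup with semilattice of projections $E$.

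A chain in $S(E,T,p)$ is either an increasing tuple of projections or a tuple of triples. In the second case the first and the third coordinates increase, and the middle coordinate of the $k$-th entry has the form
\begin{equation}\label{eq:middle}
\tau_k=t_0\,p(g_{k1})\,t_1\cdots p(g_{km})\,t_m,
\end{equation}
where the $t_j\in T$ do not depend on $k$ and each $g_{kj}\in E$ increases with $k$.

\begin{example}\label{ex:ten}
Let $E=\{f,e\}$ with $f<e$, let $T=\{1,t\}$ be a group of order two, and let $p(e)=1$ and $p(f)=t$. The element $x=(e,1,e)$ is an idempotent, and
\[
(xfxfx,\ xfxex,\ xexex)=(x,\,(e,t,e),\,x)
\]
is a chain. Since $x(e,t,e)x\neq xx$, this ten-element Ehresmann monoid is not steady. It has a relational cover by Proposition~\ref{prop:infinite}, but none on a finite set.
\end{example}

\subsection{The number of variables}

\begin{theorem}\label{th:nfb}
For every $k$ there is a finite Ehresmann semigroup outside $\mathbf{Rel}$ all of whose $k$-generated subalgebras belong to $\mathbf{Rel}$. Consequently, $\mathbf{Rel}$ has no basis of pseudoidentities in finitely many variables.
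\end{theorem}

\begin{proof}
Let $k\geq 1$ and $n>2k$, and read indices modulo $n$. Call a string over the alphabet $\{a_1,\dots,a_n,c_1,\dots,c_n\}$ \emph{legal} if each of its factors of length two is of the form $a_ia_{i+1}$, $c_ic_{i+1}$ or $a_nc_1$. In a legal string the indices advance cyclically and all letters $a_i$ precede all letters $c_j$. Identify all illegal strings, and identify two non-empty legal strings if they have the same first letter and the same last letter. This is a congruence on the free monoid, and the quotient is a finite monoid $T$ with a zero $0_T$.

Let $E=\{0\}\cup\{e_i,f_i\colon1\leq i\leq n\}$, where $0<e_i<f_i$ and elements with different indices have meet $0$. Put $p(0)=0_T$, $p(e_i)=a_i$ and $p(f_i)=c_i$, and let $S_n=S(E,T,p)$.

Let $x_j=(f_j,1,f_{j+1})$ and consider the product $x_0e_1x_1e_2\cdots e_{rn}x_{rn}$. Replace its factors $e_j$ by $f_j$ one at a time, from right to left. This gives a chain whose middle coordinates are the strings $a_1\cdots a_jc_{j+1}\cdots c_{rn}$ for $j=rn,\dots,0$. Such a string is legal exactly when $n$ divides $j$. The chain therefore has at least $2r$ changes, and $S_n\notin\mathbf{Rel}$ by Theorem~\ref{th:main}.

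For each $i$, the set $E\setminus\{e_i\}$ is a subsemilattice, and $S_{n,i}=S(E\setminus\{e_i\},T,p)$ is a subalgebra of $S_n$. Any $k$ elements of $S_n$ involve at most $2k<n$ members of $E$, so they lie in some $S_{n,i}$. It remains to bound the number of changes in a chain of $S_{n,i}$. An increasing tuple in $E$ has at most two changes, so we need only consider the middle coordinates \eqref{eq:middle}.

Represent each $t_j$ by a fixed string. The entries in which $p(0)$ occurs form an initial segment of the chain, and their middle coordinate is $0_T$. The other middle coordinates are represented by strings of equal length, each obtained from the preceding one by replacing some letters $a_l$ by $c_l$, always with $l\neq i$. If none of these strings is legal, there are no changes. Otherwise let $u$ and $v$ be the first and the last legal ones. They differ exactly at the positions where $u$ has a letter $a_l$ and $v$ has a letter $c_l$. This set is the intersection of an initial and a final segment of positions, so it is an interval. It contains no position with index $i$, so it has fewer than $n$ elements. Hence there are at most $n-1$ changes between $u$ and $v$. Before $u$ and after $v$ the middle coordinate is $0_T$, so it changes at most $n+1$ times in all. By Theorem~\ref{th:main}, $S_{n,i}\in\mathbf{Rel}$.

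Thus $S_n$ satisfies every pseudoidentity in $k$ variables which holds in $\mathbf{Rel}$, but does not belong to $\mathbf{Rel}$.
\end{proof}

\begin{remark}
A steady Ehresmann semigroup need not be orderable. In $S_{n,2}$ let $x=(f_1,1,f_1)$ and $y=(f_1,a_2\cdots a_n,f_1)$. Then $0<e_1<f_1$, while $x0y=xf_1y\neq xe_1y$. In particular, $S_{n,2}$ has a finite relational cover but embeds into no $\Pow(C)$.
\end{remark}

\section{Matrices over positive semirings}\label{s:matrices}

\subsection{A Wagner--Preston theorem}
Suppose that $E=P(S)$ is finite and let $\F$ be a field. Sending $e\in E$ to the characteristic function of $\{f\colon f\leq e\}$ defines an algebra morphism $\F E\to\F^E$. It is an isomorphism, because its matrix is unitriangular. Let $p_f\in\F E$ correspond to the characteristic function of $\{f\}$. The $p_f$ are non-zero orthogonal idempotents, and
\begin{equation}\label{eq:pf}
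p_fe=ep_f=\begin{cases}p_f&\text{if }f\leq e,\\0&\text{otherwise.}\end{cases}
\end{equation}
Their sum is the identity of $\F E$. Since $s=s^+ss^*$, it is also the identity of the semigroup algebra $\F S$.

\begin{lemma}\label{lem:peirce}
If $p_esp_f\neq0$, then $e\ed{s}f$.
\end{lemma}

\begin{proof}
We have $p_esp_f=p_e(esf)^+\cdot esf\cdot(esf)^*p_f$. By \eqref{eq:pf}, if this is non-zero, then $e\leq(esf)^+$ and $f\leq(esf)^*$. The reverse inequalities always hold.
\end{proof}

\begin{theorem}\label{th:WP}
Let $S$ be an Ehresmann semigroup with a finite semilattice of projections $E$.
\begin{enumerate}
\item $S$ embeds into $M_E(K)$ for some positive semiring $K$.
\item If $S$ is finite, then for every field $\F$ it has a cover in $M_X(\F_\bot)$, where $|X|=|S|$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\kappa\geq|S|$ be an infinite cardinal and let $V$ be the direct sum of $\kappa$ copies of the right module $\F S$. Then $V=\bigoplus_{e\in E}Vp_e$ and each summand has dimension $\kappa$. Identify all the summands with one vector space $W$, and put $K=\mathrm{End}(W)_\bot$. Let $\varphi_{e,s,f}\colon Vp_e\to Vp_f$ be the map $v\mapsto vsp_f$. Define $\theta(s)\in M_E(K)$ by
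\[
\theta(s)_{e,f}=\begin{cases}\varphi_{e,s,f}&\text{if }e\ed{s}f,\\ \bot&\text{otherwise.}\end{cases}
\]
Then $\supp\theta(s)=\rho_s$. By Lemma~\ref{lem:graph}, the matrices $\theta(s)\theta(t)$ and $\theta(st)$ have the same support. Since $\sum_gp_g=1$, we have
\[
\varphi_{e,st,f}=\sum_{g\in E}\varphi_{e,s,g}\,\varphi_{g,t,f},
\]
and by Lemma~\ref{lem:peirce} only those $g$ with $e\ed{s}g\ed{t}f$ contribute. Hence $\theta(s)\theta(t)=\theta(st)$.

For $g\in E$, Lemma~\ref{lem:graph} and \eqref{eq:pf} show that $\theta(g)$ is a projection of $M_E(K)$. Projections are determined by their supports, so $\theta(s^+)=\theta(s)^+$ and $\theta(s^*)=\theta(s)^*$. Finally, by Lemma~\ref{lem:peirce} the matrix $\theta(s)$ determines the action of $s$ on $V$. This action determines $s$, because $\F S$ has an identity. So $\theta$ is an embedding.

(2) Let $X$ be a basis of $\F S$ which is a union of bases of the non-zero spaces $\F Sp_e$. Put $\pi(x)=e$ if $x\in\F Sp_e$. Let the $(x,y)$-entry of $R_s$ be the coefficient of $y$ in $xs$ if $\pi(x)\ed{s}\pi(y)$, and $\bot$ otherwise. Since a coefficient $0$ is a non-zero element of $\F_\bot$, this is a lift of $\Gamma$.

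Replacing $\bot$ by $0$ is a semiring morphism $\F_\bot\to\F$. By Lemma~\ref{lem:peirce} and \eqref{eq:pf}, it turns $R_s$ and $D_e$ into the matrices of right multiplication by $s$ and by $e$. It therefore turns $R_w$ into the matrix of right multiplication by $\overline w$. Thus $R_w$ determines $\overline w$, and Lemma~\ref{lem:lift} applies.
\end{proof}

In particular, the matrix monoids over the three-element semiring $(\F_2)_\bot$ generate the pseudovariety of all finite Ehresmann semigroups.

\subsection{Finite semirings}
Combining Theorems~\ref{th:main} and~\ref{th:WP}, we settle the covering problem over every finite positive semiring.

\begin{theorem}\label{th:semirings}
Let $K$ be a finite positive semiring and $S$ a finite Ehresmann semigroup.
\begin{enumerate}
\item If $(K,+)$ has only trivial subgroups, then $S$ has a cover in some $M_X(K)$ with $X$ finite if and only if $S$ is steady.
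\item Otherwise $S$ has a cover in $M_X(K)$, where $|X|=|S|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K_0\to K_1$ be a surjective morphism of positive semirings which sends only zero to zero. It induces a surjective morphism $M_X(K_0)\to M_X(K_1)$ which is injective on projections. So the preimage of a cover of $S$ is again a cover of $S$.

(1) If $S$ is steady, apply this observation to $K\to\mathbb B$ and use Theorem~\ref{th:main}. For the converse, choose $n$ with $nc=(n+1)c$ for all $c\in K$, and write $a\preceq b$ if $b\in a+K$. This preorder is compatible with both operations. If $b=a+c$ and $a=b+d$, then
\[
a=a+nc+nd=a+(n+1)c+nd=a+c=b.
\]
So $\preceq$ is a partial order, and applied entrywise it makes $M_X(K)$ orderable. Theorem~\ref{th:main} applies.

(2) The sequence $n\cdot1$ is not eventually constant, since otherwise $(K,+)$ would have only trivial subgroups. Let $\ell$ be a prime dividing its eventual period, and let $K_0=\{n\cdot1\colon n\geq0\}$. By positivity $n\cdot 1\neq0$ for $n\geq1$. Hence $0\mapsto\bot$ and $n\cdot1\mapsto n\bmod \ell$, for $n\geq1$, define a surjective morphism $K_0\to(\F_\ell)_\bot$. By Theorem~\ref{th:WP}(2), $S$ has a cover in the subalgebra $M_X(K_0)$ of $M_X(K)$.
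\end{proof}

\subsection{Infinitely many projections}
A semiring is \emph{complete} if its addition extends to arbitrary families, so that sums can be computed along any partition of the index set and multiplication distributes over them. If $K$ is complete and positive, then $M_X(K)$ is an Ehresmann monoid for every set $X$. Even this does not allow one to extend Theorem~\ref{th:WP}(1) to all Ehresmann semigroups. The argument is a form of the Eilenberg swindle.

\begin{proposition}\label{prop:swindle}
There is an Ehresmann semigroup which embeds into no $M_X(K)$ with $K$ complete and positive.
\end{proposition}

\begin{proof}
Suppose that $a,b,x,y\in M_X(K)$ satisfy
\begin{equation}\label{eq:swindle}
ab=a^+=b^*,\quad ba=a^*=b^+,\quad a^*\leq a^+,\quad xb=x,\quad a^2y=y.
\end{equation}
We show that $xy=xay$. Write $I_U$ for the projection determined by $U\subseteq X$, and let $a^+=I_M$. The first three conditions imply that $\supp a$ is an injective map $\alpha\colon M\to M$, that $\supp b=\alpha^{-1}$, and that $bI_Ua=I_{U\alpha}$ for $U\subseteq M$. Hence $xI_{U\alpha^2}y=xb^2I_Ua^2y=xI_Uy$. Take
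\[
U=\bigcup_{n\geq0}(M\setminus M\alpha)\alpha^{2n},\qquad Z=\bigcap_{n\geq0}M\alpha^n.
\]
Then $M=U\sqcup U\alpha\sqcup Z$ and $M\alpha=U\alpha^2\sqcup U\alpha\sqcup Z$. It follows that
\[
xy=xI_My=xI_{M\alpha}y=xbay=xay.
\]

We now construct $S$ in which this implication fails. Let $Y=\N\cup\{o\}$, where $\N=\{0,1,\dots\}$, and let $\mathcal A$ be the Boolean algebra of finite and cofinite subsets of $Y$. Let $V$ be the rational vector space spanned by their characteristic functions $\chi_U$, and let $q_U$ be multiplication by $\chi_U$. Let $S$ consist of the pairs $(\rho,\varphi)\in\B(Y)\times\mathrm{End}(V)$ such that images and preimages under $\rho$ preserve $\mathcal A$, and $q_U\varphi q_W=0$ whenever $U,W\in\mathcal A$ and $\rho\cap(U\times W)=\varnothing$. Such a pair satisfies $q_U\varphi=q_U\varphi q_{U\rho}$, so $S$ is closed under multiplication. It is an Ehresmann semigroup with $(\rho,\varphi)^+=(\rho^+,q_{\mathrm{dom}\,\rho})$ and $(\rho,\varphi)^*=(\rho^*,q_{\mathrm{ran}\,\rho})$.

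Let $a$ be the partial bijection $n\mapsto n+1$ of $Y$, paired with the operator which shifts functions along it and fills the other places with zeros. Define $b$ in the same way from the inverse partial bijection. Let $\lambda$ be the linear functional on $V$ with $\lambda(\chi_{\{o\}})=0$, $\lambda(\chi_\N)=1$ and $\lambda(\chi_{\{n\}})=2(-1)^n$. Put
\[
x=(\{o\}\times\N,\ v\mapsto v(o)\chi_\N),\qquad y=(\N\times\{o\},\ v\mapsto\lambda(v)\chi_{\{o\}}).
\]
The shift changes the sign of $\lambda$. So \eqref{eq:swindle} holds, while $xy$ fixes $\chi_{\{o\}}$ and $xay$ sends it to $-\chi_{\{o\}}$.
\end{proof}

\section{Special cases}\label{s:special}

We finally consider covers by partial maps. The \emph{category of} $S$ has object set $E$ and an arrow $s\colon s^+\to s^*$ for every $s\in S$, composition being the multiplication of $S$ \cite{Law91}. Following \cite{MS21}, we call $S$ an \emph{EI-Ehresmann} semigroup if all endomorphism monoids of this category are groups. For finite $S$ this means that every idempotent $z$ with $z^+=z^*$ is a projection.

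Margolis and Stein, who use the opposite convention for composition, show that the finite left restriction EI-Ehresmann semigroups form a pseudovariety, and that not all of them embed into a monoid $\PT(X)$. We show that all of them have a cover in one. The following lemma is an instance of the known fact that a finite category whose local monoids are groups divides a finite group, see \cite{Til87}. We include a proof.

\begin{lemma}\label{lem:group}
Let $S$ be a finite EI-Ehresmann semigroup. The edges of $\Gamma$ can be assigned elements of a finite group $H$ so that the value of a path $w$ is determined by its end vertices and the product $h(w)\in H$ along it.
\end{lemma}

\begin{proof}
An edge $e\ed{s}f$ gives an arrow $esf\colon e\to f$, and the value of a path is the composite of these arrows. If $s\colon e\to f$ and $t\colon f\to e$ are arrows, then $st$ and $ts$ are invertible, and hence so is $s$. So all arrows within a strongly connected component of $\Gamma$ are invertible.

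In each component choose a vertex $o$ and arrows $u_e\colon o\to e$ to all vertices $e$ of that component. Let $G$ be the direct product of the endomorphism groups at the chosen vertices. Give an edge $e\ed{s}f$ within a component the weight $u_e(esf)u_f^{-1}\in G$. Give the remaining edges, which we call \emph{bridges}, the weight $1$. The weight of a path is the product of the weights of its edges. A path from $e$ to $f$ within a component which has weight $g$ has value $u_e^{-1}gu_f$.

Let $\Lambda$ be the set of bridges and put $H=\F_2^{\Lambda\times G}\rtimes G$, where $G$ acts on the standard basis by $g\delta_{\lambda,g'}=\delta_{\lambda,gg'}$. Assign $(\delta_{\lambda,1},1)$ to a bridge $\lambda$, and $(0,g)$ to any other edge of weight $g$. If a path $w$ has weight $g$ and uses the bridges $\lambda_1,\dots,\lambda_k$, then
\[
h(w)=(\delta_{\lambda_1,g_1}+\dots+\delta_{\lambda_k,g_k},\ g),
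\]
where $g_i$ is the weight of the part of $w$ before $\lambda_i$. A path never returns to a component it has left. So the $\lambda_i$ are distinct, and the set they form determines their order. Hence $h(w)$ and the end vertices of $w$ determine the bridges, as well as the end vertices and the weights of the pieces into which the bridges cut $w$. These data determine $\overline w$.
\end{proof}

\begin{theorem}\label{th:PT}
For a finite Ehresmann semigroup $S$ the following are equivalent:
\begin{enumerate}
\item $S$ has a cover in $\PT(X)$ for some finite set $X$;
\item $S$ divides $\PT(X)$ for some finite set $X$;
\item $S$ is a left restriction EI-Ehresmann semigroup.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2). Then $S$ is left restriction. An idempotent partial map fixes its range pointwise, so $(x^\omega)^*x^\omega=(x^\omega)^*$ holds in $\PT(X)$ and in $S$. If $z\in S$ is an idempotent with $z^+=z^*$, then $z=z^*z=z^*$. This proves (3).

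Assume (3). If $e\ed{s}f$, then $esf=(esf)^+es=es$, so $f=(es)^*$ is determined by $e$ and $s$. Take $H$ and $h$ from Lemma~\ref{lem:group}. Put $X=E\times H$, let $\pi$ be the first coordinate, and let
\[
R_s=\bigl\{\bigl((e,\gamma),(f,\gamma\,h(e,s,f))\bigr)\colon e\ed{s}f,\ \gamma\in H\bigr\}.
\]
These relations are partial maps, and they form a lift because $H$ is a group. By Lemma~\ref{lem:lift}, the domain of $R_w$ determines $\overline w^{\,+}$. By Lemma~\ref{lem:path}, $R_w$ sends $(\overline w^{\,+},1)$ to $(\overline w^{\,*},h(w^\circ))$. So $R_w$ determines the end vertices of $w^\circ$ and the element $h(w^\circ)$, and therefore $\overline w$. Now (1) follows from Lemma~\ref{lem:lift}.
\end{proof}

Two questions about Theorem~\ref{th:main} remain. Our proof is effective, but its use of Ramsey's theorem produces a very large set $X$, whereas $|S|$ points suffice in Theorem~\ref{th:WP}(2).

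\begin{question}
How fast does the least size of a set $X$ for which a steady Ehresmann semigroup $S$ has a cover in $\B(X)$ grow with $|S|$?
\end{question}

The construction in Proposition~\ref{prop:cover} also gives no control over the subgroups of the cover.

\begin{question}
Which steady Ehresmann semigroups have a finite relational cover with only trivial subgroups?
\end{question}

\end{document}
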